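\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The converse problem in general domains]{The converse problem for Lotka--Volterra competition systems in general domains: junctions, spirals and exact multiplicity}
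\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary Lotka--Volterra systems with $k\ge2$ species and positive, possibly asymmetric coefficients in a smooth bounded domain of any dimension. We prove that a nondegenerate segregated profile is a uniform limit of positive solutions as the competition parameter $\beta$ tends to infinity, under one condition on the points where three or more species meet. At each such point, either the coefficients of those species are symmetrizable, or the point is a planar spiralling triple junction, with arbitrary coefficients. If there are no such points and the boundary data vanish, the solution is locally unique and its distance from the profile is of exact order $\beta^{-1/3}$. On an interval, and for radial solutions on a ball, we deduce that the lower bound of Li and Terracini is the exact number of positive solutions that stay away from zero.
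\end{abstract}
\maketitle

\section{Introduction}

We study steady states of competition-diffusion systems with $k\ge2$ species, that is, positive solutions of
\begin{equation}\label{sys}
-\Delta u_i=f_i(x,u_i)-\beta\rho(x)u_i\sum_{j\ne i}\alpha_{ij}u_j\quad\text{in }\Omega,\qquad u_i=\varphi_i\quad\text{on }\partial\Omega .
\end{equation}
The domain $\Omega\subset\R^n$, $n\ge1$, is smooth and bounded. The constants $\alpha_{ij}$ are positive and need not be symmetric. The functions $f_i(x,s)$, $\partial_sf_i(x,s)$ and $\rho(x)>0$ are continuous for $x\in\bar\Omega$, $s\ge0$, and $f_i(x,0)=0$. The data $\varphi_i\ge0$ are continuous, with $\varphi_i\varphi_j=0$ for $i\ne j$. The main example is the logistic system with constant drift,
\begin{equation}\label{logistic}
-\Delta u_i-c\cdot\nabla u_i=\mu u_i(1-u_i)-\beta u_i\sum_{j\ne i}\alpha_{ij}u_j\quad\text{in }\Omega,\qquad u_i=0\quad\text{on }\partial\Omega .
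\end{equation}
The substitution $u_i=e^{-c\cdot x/2}v_i$ brings it to the form \eqref{sys}, with $\rho=e^{-c\cdot x/2}$.

Bounded families of solutions segregate as $\beta\to\infty$ \cite{DD,CTV}, and they satisfy uniform Lipschitz bounds \cite{WZ,SZ,Zh}. For symmetric coefficients, the limiting interfaces are smooth outside a set of codimension two \cite{CKL}. For asymmetric coefficients in the plane and without reaction, Terracini, Verzini and Zilio \cite{TVZ} showed that they spiral into finitely many points.

The \emph{converse problem} asks which segregated profiles are limits of positive solutions. For two species, a weighted difference of the equations eliminates the competition terms. In this way Dancer and Du \cite{DD} obtained existence near nondegenerate profiles in general domains, and Dancer and Guo \cite{DG} studied uniqueness and stability. For more species, Conti and Felli \cite{CF} constructed segregated solutions in dumbbell-shaped domains. For symmetric coefficients without reaction, the limit is determined by the boundary data \cite{WZ}, which settles the question in that case. Two-component Gross--Pitaevskii systems are treated in \cite{CS,KPV}.

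The closest work to ours is that of Li and Terracini \cite{LT}. They consider \eqref{logistic} with arbitrary $k$ and $\alpha_{ij}$, on an interval and in the radial setting. They determine the segregated profiles and prove that these are nondegenerate. By matched expansions, they construct a solution at distance of order $\beta^{-1/3}$ from each profile, which gives a lower bound on the number of solutions.

We remove the restriction to one variable, and we allow points where three or more species meet. We are not aware of an earlier converse theorem for profiles with such points, beyond the situations in which the limit is unique. In the settings of \cite{LT}, we turn the lower bound into an exact count.

\subsection{The main results}
For a vector $v=(v_1,\dots,v_k)$ put
\[
|v|=\sum_i|v_i|,\qquad \|v\|=\sup|v|,\qquad \hat v_i=v_i-\sum_{j\ne i}\frac{\alpha_{ij}}{\alpha_{ji}}v_j,\qquad f(v)=\big(f_i(x,v_i)\big)_i .
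\]
Given an open set $G$ and $h\in L^\infty_\loc(G)^k$, let $\Sc(G,h)$ be the set of continuous vectors $v$ with $v_i\ge0$ and $v_iv_j=0$ for $i\ne j$, such that
\begin{equation}\label{ineq}
-\Delta v_i\le h_i,\qquad -\Delta\hat v_i\ge\hat h_i\qquad\text{in }\mathcal D'(G),\quad 1\le i\le k .
\end{equation}
This is the class introduced in \cite{CTV}. Every uniform limit $v$ of solutions of \eqref{sys} belongs to $\Sc(\Omega,f(v))$.

\begin{definition}\label{def-profile}
A segregated profile is a vector $U\in\Sc(\Omega,f(U))\cap C(\bar\Omega)^k$ with $U=\varphi$ on $\partial\Omega$, such that the sets $\Omega_i=\{x\in\Omega:U_i(x)>0\}$ are nonempty and cover almost all of $\Omega$. For $x\in\bar\Omega$ let $I(x)=\{i:x\in\overline{\Omega_i}\}$. We call $x$ a junction if $I(x)$ has at least three elements.
\end{definition}

A set $I$ of species is \emph{balanced} if there are $c_i>0$ with $c_i\alpha_{ij}=c_j\alpha_{ji}$ for all distinct $i,j\in I$. A junction $x$ is balanced if $I(x)$ is. Every pair is balanced, and so is every set when the matrix is symmetric.

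Three species, say $1,2,3$, are balanced exactly when $a=0$, where
\[
a=\frac1{2\pi}\log\frac{\alpha_{12}\alpha_{23}\alpha_{31}}{\alpha_{21}\alpha_{32}\alpha_{13}},\qquad \kappa=\frac32-\ii a,\qquad \nu=\frac32+\frac{2a^2}3 .
\]
For any $a$ they can meet in the plane according to the following model. On the universal cover of $\C\setminus\{0\}$, with $z=re^{\ii\theta}$, put
\[
\vartheta=\im(\kappa\log z)=\tfrac32\theta-a\log r,\qquad S_l=\{|\vartheta-l\pi|<\pi/2\},\quad l\in\mathbb Z .
\]
Assign to the sheet $S_l$ the species $i(l)\in\{1,2,3\}$ with $i(l)\equiv l+1$ modulo $3$. Let $\gamma_0=1$ and $\gamma_{l+1}=\gamma_l\,\alpha_{i(l),i(l+1)}/\alpha_{i(l+1),i(l)}$. Define $Y$ on $S_l$ by
\[
Y_{i(l)}=(-1)^l\gamma_l^{-1}\re z^\kappa,\qquad Y_j=0\quad\text{for }j\ne i(l).
\]
Since $\gamma_{l+3}=e^{2\pi a}\gamma_l$, the vector $Y$ is well defined on $\C$. It belongs to $\Sc(\C,0)$ and vanishes to order $\nu$ at the origin. For $a\ne0$ its interfaces are logarithmic spirals.

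\begin{definition}
Let $n=2$. A point $p\in\Omega$ is a spiral point of $U$ if, after renaming the species, $U(p+z/\omega)=Y(z)+o(|z|^\nu)$ as $z\to0$, for some $\omega\in\C\setminus\{0\}$.
\end{definition}

This is the behavior found in \cite{TVZ} at points where three interfaces meet. Our notion of nondegeneracy is the transmission condition used in \cite{LT}, completed by a growth condition at spiral points.

\begin{definition}\label{def-nondeg}
Put $q=\partial_sf_i(x,U_i)$ on $\Omega_i$. A Jacobi field of $U$ is a bounded vector $\Phi$, with $\Phi_i=0$ almost everywhere outside $\Omega_i$, such that for all $i\ne j$
\begin{equation}\label{jacobi}
(-\Delta-q)(\alpha_{ji}\Phi_i-\alpha_{ij}\Phi_j)=0\quad\text{in }\Omega\setminus\bigcup_{l\ne i,j}\overline{\Omega_l}.
\end{equation}
We also require $|\Phi|\le C\dist(x,\partial\Omega)$, and $|\Phi|\le C|x-p|^{\nu-3/2}$ near each spiral point $p$. The profile is nondegenerate if it has no nonzero Jacobi field.
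\end{definition}

The growth condition allows the junction to move, since translations of $Y$ produce fields of order $|z|^{\nu-1}$.

\begin{theorem}\label{thm-exist}
Let $U$ be a nondegenerate segregated profile, each of whose junctions is balanced or is a spiral point. For every $\delta>0$ there is $\beta_0$ such that, for all $\beta\ge\beta_0$, system \eqref{sys} has a solution $u$ with all components positive in $\Omega$ and $\|u-U\|<\delta$. The conclusion persists, with the same $\beta_0$, for all matrices in a neighborhood of $(\alpha_{ij})$.
\end{theorem}

\begin{remark}
No regularity of the interfaces is assumed, and they may reach the boundary. For symmetric coefficients there is no condition on the junctions, in any dimension.

For example, let $n=2$, $c=0$ and $\alpha_{ij}=\alpha_{ji}$, and let $w$ be a nondegenerate nodal solution of the Dirichlet problem for $-\Delta w=\mu w(1-|w|)$. Color its nodal domains with all $k$ species, so that domains sharing an arc have different colors. Distributing $|w|$ among the components gives a profile. It is nondegenerate, because the critical zeros of $w$ in $\Omega$ are isolated and hence removable. So each coloring yields a positive solution of \eqref{logistic}.

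The simplest nondegenerate profile with a spiral point is $Y$ itself in the unit disk, with $k=3$ and $f=0$; see Lemma~\ref{rigid}(c).
\end{remark}

Without junctions we obtain uniqueness and the sharp rate.

\begin{theorem}\label{thm-unique}
Let $\varphi=0$ and let $U$ be a nondegenerate segregated profile without junctions. There are $\delta_0,\beta_0,C_1,C_2>0$ such that, for $\beta\ge\beta_0$, system \eqref{sys} has exactly one nonnegative solution $u_\beta$ with $\|u_\beta-U\|\le\delta_0$. This solution is positive, its linearization is invertible, and
\[
C_1\beta^{-1/3}\le\|u_\beta-U\|\le C_2\beta^{-1/3}.
\]
\end{theorem}

\begin{remark}\label{rem-radial}
Suppose that $\Omega$ is a ball and that the data and $U$ are radial. Then Theorem~\ref{thm-unique} holds in the class of radial functions, and it suffices to exclude radial Jacobi fields. Indeed, the auxiliary function $\chi$ in Section~\ref{sec-exist} can be taken radial, and then every Jacobi field arising in the proofs is radial.
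\end{remark}

We finally return to \eqref{logistic} in the two settings of \cite{LT}: the interval $(-\pi,\pi)$, and radial solutions in a ball with $c=0$. Let $\lambda_m$ be the Dirichlet eigenvalues of $-\Delta-c\cdot\nabla$ in the first case, and the radial Dirichlet eigenvalues of $-\Delta$ in the second. Put
\[
m_0=\#\{m:\lambda_m<\mu\},\qquad N=\sum_{m=k}^{m_0}\sum_{i=0}^k(-1)^i\binom ki(k-i)(k-i-1)^{m-1}.
\]
By \cite{LT}, there are at least $N$ positive solutions for large $\beta$.

\begin{theorem}\label{thm-count}
In either setting, for every sufficiently small $\delta>0$ and all $\beta\ge\beta_0(\delta)$, system \eqref{logistic} has exactly $N$ positive solutions with $\|u\|\ge\delta$. If $\mu$ is not one of the $\lambda_m$, every other positive solution satisfies $\|u\|\le C/\beta$.
\end{theorem}

\begin{remark}
We do not treat unbalanced junctions in dimension $n\ge3$, on the boundary, or with more than three branches. Uniqueness and the rate are not proved in the presence of junctions. We also do not count the solutions of size $O(1/\beta)$, which are not segregated.
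\end{remark}

The proofs use no approximate solution. Where the species are balanced, a weighted distance between two solutions is a subsolution. This extends an inequality used by Wang and Zhang \cite{WZ} for symmetric coefficients. The argument breaks down at an unbalanced junction, and we replace it by a stability estimate for the spiral, based on complex analysis. These two estimates show that a suitably damped limit problem has $U$ as its only solution. We then couple two copies of the system and use a parity argument of Borsuk type. This avoids any Fredholm theory across the junctions.

\subsection{Notation}
Products of vectors are taken componentwise, and $\eps=\beta^{-1/3}$. Until Section~\ref{sec-count}, we modify $f_i$ for $s>\|U\|+1$ so that $f_i$ is bounded and $|\partial_sf_i|\le L$. We pass to subsequences without changing notation. We use the following standard facts; see \cite[Section 3.2]{Ho} for the second.
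\begin{enumerate}
\item[(F1)] If $y\ge0$ and $-\Delta y\le Cy+t$ in $B_{2r}$, with $r\le1$ and $t\ge0$, then $\sup_{B_r}y\le C'(r^{-n}\int_{B_{2r}}y+r^2t)$. Hence a bounded sequence $y_m\ge0$ with $-\Delta y_m\le C$ that tends to zero in measure does so locally uniformly.
\item[(F2)] A bounded sequence with $-\Delta y_m\le C$ has a subsequence converging in $L^1_\loc$. The limit $y$ has an upper semicontinuous representative for which every point is a Lebesgue point. Moreover, $\limsup\max_Q(y_m-\psi)\le\max_Q(y-\psi)$ for $Q$ compact and $\psi$ continuous (Hartogs' lemma).
\item[(F3)] If $y\ge0$ is continuous, $F$ is bounded and $-\Delta y\le F$ in $\{y>0\}$, then $-\Delta y\le F\mathbf 1_{\{y>0\}}$ everywhere, by Kato's inequality. In particular, a nonnegative subsolution vanishing on $\partial\Omega$ may be extended by zero.
\item[(F4)] If $y\le M$ and $-\Delta y\le M$ near a point of a smooth boundary, and $y\le t$ on that boundary, with $t\ge0$, then $y\le t+CM\dist(x,\text{boundary})$ in a smaller neighborhood.
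\end{enumerate}

Section~\ref{sec-limit} studies the class $\Sc$, and Section~\ref{sec-spiral} treats spiral points. The three theorems are proved in Sections~\ref{sec-exist}, \ref{sec-unique} and \ref{sec-count}. The appendix contains the parity lemma.

\section{The limit system}\label{sec-limit}

If $v\in\Sc(G,h)$ and $v_l=h_l=0$ for $l\ne i,j$, then $\hat v_j$ is a negative multiple of $\hat v_i$. The inequalities \eqref{ineq} then give
\begin{equation}\label{two}
-\Delta(\alpha_{ji}v_i-\alpha_{ij}v_j)=\alpha_{ji}h_i-\alpha_{ij}h_j .
\end{equation}

\subsection{Compactness}
Let $u\ge0$ solve \eqref{sys} with $f(u)$ replaced by $h$. Then
\[
-\Delta\hat u_i=\hat h_i+\beta\rho\sum_{j\ne i}\sum_{l\ne i,j}\frac{\alpha_{ij}\alpha_{jl}}{\alpha_{ji}}u_ju_l,
\]
so $u$ satisfies \eqref{ineq}. If $u$ and $h$ are bounded, testing with a cutoff gives $u_iu_j=O(1/\beta)$ in $L^1_\loc$. The next lemma therefore applies both to such solutions and to elements of $\Sc$.

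\begin{lemma}\label{compact}
Let $v^m\ge0$ be continuous and satisfy \eqref{ineq} in $G$ with right-hand sides $h^m$. The coefficients may depend on $m$, provided they converge to $\alpha_{ij}$. Assume that $v^m$ and $h^m$ are locally uniformly bounded, and that $v^m_iv^m_j\to0$ in $L^1_\loc$ for $i\ne j$. Then a subsequence converges locally uniformly to some $v$, and $v\in\Sc(G,h)$ if $h^m\to h$ in $L^1_\loc$.

If $G$ is smooth and bounded, the bounds are global, and $v^m\in C(\bar G)^k$ have traces converging uniformly to a segregated trace, then the convergence is uniform on $\bar G$.
\end{lemma}
\begin{proof}
By (F2), $v^m\to v$ in $L^1_\loc$, where $v_i$ is upper semicontinuous and $\hat v_i$ is lower semicontinuous. Every point is a Lebesgue point, so $v_iv_j=0$ everywhere. Hence $v_i=\hat v_i^+$, and $v_i$ is continuous. Since $(\hat v^m_i)^+\le v_i^m$, Hartogs' lemma for $v^m_i$ and $-\hat v^m_i$ gives locally uniform convergence.

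Let $H^m_i$ be the harmonic extension of the trace of $v^m_i$. Then
\[
(\hat H^m_i)^+-C\dist(x,\partial G)\le v^m_i\le H^m_i+C\dist(x,\partial G).
\]
Both bounds converge uniformly, and their limits agree on $\partial G$. This proves the last statement.
\end{proof}

\subsection{The distance between two solutions}

\begin{lemma}\label{distance}
Let $V\in\Sc(G,f(V))$, and assume that $V_l\equiv0$ for all $l$ outside a balanced set $I$. Let $\chi_i\ge0$ be bounded and continuous, with support in $\{V_i>0\}$. Let
\[
v\in\Sc(G,h),\qquad h=f(v)-\chi(v-V)+g,\qquad g\in L^\infty(G)^k.
\]
There are constants $c_1,\dots,c_k,C>0$, depending only on $I$ and $(\alpha_{ij})$, such that $d=\sum_ic_i|v_i-V_i|$ satisfies
\begin{equation}\label{kato}
-\Delta d+\sum_ic_i\chi_i|v_i-V_i|\le Ld+C\|g\|\quad\text{in }G.
\end{equation}
\end{lemma}
\begin{proof}
For $i\in I$ take the $c_i$ that balance $I$. For $l\notin I$ take $c_l\ge\max_{i\in I}c_i\alpha_{il}/\alpha_{li}$. By (F3), it suffices to argue near a point $x_0$ with $d(x_0)>0$.

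Suppose first that $V_i(x_0)>v_i(x_0)$ for some $i$. Then $i\in I$. Near $x_0$ we have $V_j=\chi_j=0$ for $j\ne i$, $-\Delta V_i=f_i(x,V_i)$, and
\[
d=c_i(V_i-\hat v_i)+\sum_{l\notin I}\Big(c_l-c_i\frac{\alpha_{il}}{\alpha_{li}}\Big)v_l .
\]
Thus \eqref{ineq} gives $-\Delta d\le c_i(f_i(x,V_i)-h_i)+\sum_{j\ne i}c_jh_j$, which implies \eqref{kato}.

Otherwise $v(x_0)\ge V(x_0)$, and $v_i(x_0)>V_i(x_0)$ for some $i$. Near $x_0$ we have $v_j=\chi_j=0$ for $j\ne i$. There $d=c_i(v_i-\hat V_i)$ if $i\in I$, and $d=c_iv_i+\sum_{j\in I}c_jV_j$ if $i\notin I$. In both cases $-\Delta d\le c_i(h_i-f_i(x,V_i))+\sum_{j\ne i}c_jf_j(x,V_j)$, which again implies \eqref{kato}.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{linearize}
Let $v^m\in\Sc(G,h^m)$ and $V^m\in\Sc(G,H^m)$ converge locally uniformly to the same $V$, with $|V|>0$ almost everywhere. Assume that $h^m_l=0$ on $\{v^m_l=0\}$ and $H^m_l=0$ on $\{V^m_l=0\}$. Let $\delta_m>0$ be such that $\Phi^m=(v^m-V^m)/\delta_m$ and $F^m=(h^m-H^m)/\delta_m$ are locally uniformly bounded.

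Then a subsequence of $\Phi^m$ converges locally uniformly in $\{|V|>0\}$ to some $\Phi$, and $\Phi_l=0$ almost everywhere outside $\{V_l>0\}$. If $F^m\to F$ almost everywhere, then
\[
-\Delta(\alpha_{ji}\Phi_i-\alpha_{ij}\Phi_j)=\alpha_{ji}F_i-\alpha_{ij}F_j
\]
in every open set where $V^m_l=0$ for all $l\ne i,j$ and all large $m$.
\end{lemma}
\begin{proof}
On a compact subset of $\{V_i>0\}$ and for large $m$, only the $i$th components of $v^m,V^m,h^m,H^m$ are nonzero, and $-\Delta\Phi^m_i=F^m_i$. This gives the convergence and the support property, for $F$ as well as for $\Phi$.

In an open set as in the statement, \eqref{two} gives $-\Delta\hat V^m_i=\hat H^m_i$. Hence $-\Delta\hat\Phi^m_i\ge\hat F^m_i$, and likewise for $j$. These inequalities pass to the limit by dominated convergence. Since $\Phi_l=F_l=0$ there for $l\ne i,j$, the two limits are opposite inequalities for the same function.
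\end{proof}

\section{Spiral points}\label{sec-spiral}

In this section $n=2$. We use the rescaling
\[
v^{[r]}(z)=r^{-\nu}v(r^{1+2\ii a/3}z),\qquad r>0.
\]
The change of variable preserves $\vartheta$, and $|z^\kappa|=|z|^\nu e^{2a\vartheta/3}$. Hence $Y^{[r]}=Y$. The rescaling multiplies the Lipschitz constant of the reaction by $r^2$.

\subsection{Removing a third species}
We need a version of the clean-up lemma of \cite{CKL}.

\begin{lemma}\label{clean}
Let $v^m\in\Sc(G,h^m)$ converge locally uniformly to $Y$, with $|h^m_l|\le o(1)v^m_l$. Every $z_0\in G\setminus\{0\}$ has a neighborhood in which, for large $m$, $v^m_l\equiv0$ whenever $z_0\notin\supp Y_l$.
\end{lemma}
\begin{proof}
If $Y(z_0)\ne0$, this follows from segregation. Otherwise two species $i,j$ of $Y$ meet at $z_0$. After a similarity, we may assume that $z_0$ is the center of $B_2\Subset G$, that only $Y_i$ and $Y_j$ are nonzero in $B_2$, and that $\partial_1(\alpha_{ji}Y_i-\alpha_{ij}Y_j)\ge2c_0>0$ there. Drop the index $m$ and put
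\[
W=\alpha_{ji}v_i-\alpha_{ij}v_j,\qquad y=\sum_{l\ne i,j}v_l,\qquad r_s=1+2^{-s},\qquad t_s=\sup_{B_{r_s}}y .
\]
For $s=0,1,\dots$, let $H_s$ solve $-\Delta H_s=\alpha_{ji}h_i-\alpha_{ij}h_j$ in $B_{r_s}$, with $H_s=W$ on the boundary. The inequalities for $\hat v_i$ and $\hat v_j$ and the maximum principle give $|W-H_s|\le Ct_s$. So $H_{s+1}-H_s$ is harmonic and $O(t_s)$, and its gradient is $O(2^st_s)$ in $B_{r_{s+3/2}}$. For large $m$, $t_0$ is small and $\partial_1H_0\ge\frac32c_0$ in $B_{r_{1/2}}$.

We claim that $t_s\le4^{-s}t_0$. If this holds up to $s$, summing the gradient bounds gives $\partial_1H_s\ge c_0$ in $B_{r_{s+1/2}}$. By segregation, $\{y>0\}\subset\{W=0\}\subset\{|H_s|\le Ct_s\}$, so this set has area at most $Ct_s$ in that disk. By (F1), $t_{s+1}\le C4^st_s^2\le4^{-s-1}t_0$. The claim follows, and $y=0$ in $B_1$.
\end{proof}

Applied to the rescalings of $U$, the lemma shows that a spiral point is an isolated junction.

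\subsection{Rigidity of the model}
Call a function on the cover of an annulus \emph{twisted} if it is multiplied by $-e^{2\pi a}$ when $\theta$ increases by $2\pi$. A vector $v$ defines the twisted function
\[
\Lambda v=(-1)^l\big(\gamma_lv_{i(l)}-\gamma_{l+1}v_{i(l+1)}\big)\quad\text{for }l\pi\le\vartheta<(l+1)\pi .
\]
We have $\Lambda Y=\re z^\kappa$. Since $\gamma_l$ is comparable to $e^{2\pi al/3}$,
\begin{equation}\label{gauge}
e^{-a\theta}|\Lambda v|\le Cr^{3/2-\nu}|v| .
\end{equation}
If $\Psi$ is twisted and harmonic, then $z^{1-\kappa}\partial_z\Psi$ is single-valued and holomorphic. Integrating its Laurent series, we find that $\Psi$ is the real part of a unique twisted holomorphic function,
\begin{equation}\label{laurent}
\Psi=\re\sum_{j\in\mathbb Z}b_jz^{\kappa+j},\qquad |b_j|R^{3/2+j}\le C_j\sup_{R/2<r<2R}e^{-a\theta}|\Psi| .
\end{equation}
None of the exponents $3/2+j$ is zero.

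We use the following theorem of \cite{TVZ}. \emph{Let $B$ be a disk, and let $v\in\Sc(B,0)\cap H^1(B)^k$ have a Lipschitz trace such that $|v|$ grows at least linearly along $\partial B$ at each of its zeros. Then the zero set of $v$ consists of finitely many analytic arcs, along each of which exactly two species meet, and of finitely many singular points in the interior of $B$, at each of which at least three arcs end. A point where exactly three arcs end is a spiral point.}

\begin{lemma}\label{represent}
Let $v\in\Sc(B,0)\cap C(\bar B)^k$ have a trace as above, with exactly three zeros. Assume that the three boundary arcs belong to species $1,2,3$, in counterclockwise order. Then $v=Y\circ\zeta$, where $\zeta$ is holomorphic in $B$, continuous on $\bar B$, and has a single zero, which is simple and lies in $B$.
\end{lemma}
\begin{proof}
Let $H$ be the harmonic extension of the trace of $\hat v_i$, so that $v_i\ge H^+$. For $t>0$, the function $(v_i-H^+-t)^+$ has compact support in $\{v_i>0\}\cap B$, where $v_i$ is harmonic. Testing with it and letting $t\to0$ gives $v_i\in H^1(B)$.

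By the maximum principle, each component of $\{v_i>0\}$ contains a boundary arc. So the zero set is a tree with three ends. It consists of three arcs joining $\partial B$ to one spiral point $p$, with some constant $\omega$.

On the cover of $\bar B\setminus\{p\}$, let $W$ equal $(-1)^l\gamma_lv_{i(l)}$ on the $l$th lifted positivity set. It is twisted, and it is harmonic by \eqref{two}. Let $F$ be the twisted holomorphic function with real part $W$. It is continuous up to $\partial B$, because the trace is Lipschitz. By the expansion at $p$, Lemma~\ref{clean}, \eqref{gauge} and \eqref{laurent},
\[
F=(\omega(z-p))^\kappa\phi(z),\qquad\phi\text{ holomorphic in }B,\quad\phi(p)=1 .
\]
Along each lifted nodal arc, $\im F$ is strictly monotone by Hopf's lemma, and it tends to zero at $p$. Off these arcs, $\re F\ne0$. Hence $\phi$ has no zeros in $\bar B$.

Put $\zeta=\omega(z-p)\phi^{1/\kappa}$, with $\phi^{1/\kappa}(p)=1$. Then $\re\zeta^\kappa=W$. So $\zeta$ maps each lifted positivity set into a single sheet, which is the correct one by the expansion at $p$.
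\end{proof}

The proof of part (a) below is inspired by the fixed point index arguments of conformal rigidity, as in \cite{HS}.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item[(a)] If $v\in\Sc(B_1,0)\cap C(\bar B_1)^k$ and $v=Y$ on $\partial B_1$, then $v=Y$.
\item[(b)] If $v\in\Sc(\C,0)$ and $|v-Y|\le(1+|z|)^{\nu-3/2}$, then $v=Y$.
\item[(c)] Let $G=\C$ or $G=B_1$. Let $\Phi$ satisfy the support condition of Definition~\ref{def-nondeg} and \eqref{jacobi} for the profile $Y$ in $G$, with $q=0$. If $|\Phi|\le C|z|^{\nu-3/2}$, and $\Phi\to0$ at $\partial G$ when $G=B_1$, then $\Phi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $v=Y\circ\zeta$. On the unit circle $Y(\zeta(z))=Y(z)$. Choose continuous lifts of $z$ and $\zeta(z)$ that lie in the same sheet at one point. They leave a sheet at the same time and enter adjacent sheets of the same species. So they always lie in the same sheet or on the same nodal curve. Consequently
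\[
\zeta^\kappa-z^\kappa=\ii\psi\quad\text{with $\psi$ real},\qquad|\vartheta(\zeta)-\vartheta(z)|<\pi .
\]
Put $\xi=\ii\psi z^{-\kappa}$. It is a continuous function on the circle, since $\zeta$ has winding number one. It takes values in $\C\setminus(-\infty,-1]$, and $\zeta=z(1+\xi)^{1/\kappa}$ with the principal branch.

The function $E(\xi)=((1+\xi)^{1/\kappa}-1)/\xi$ is holomorphic in this slit plane. It has no zeros, because $E(0)=1/\kappa$ and $\im(2\pi\ii\kappa l)=3\pi l$. So it has a holomorphic logarithm. On the circle $\zeta-z=\ii\psi z^{1-\kappa}E(\xi)$, and therefore
\[
-z(\zeta-z)^2=\psi^2e^{-2a\theta}e^{2\log E(\xi)} .
\]
Choose a polynomial $P$ with $|\im P-2\im\log E(\xi)|\le\pi/4$ on the circle. The holomorphic function $H=-z(\zeta-z)^2e^{-P}$ satisfies $\re H\ge|H|/\sqrt2$ on the circle, and $H(0)=0$. The mean value property gives $H\equiv0$, so $\zeta=z$.

(b) We have $v^{[r]}\to Y$ as $r\to\infty$. By Lemma~\ref{clean}, $\Lambda v$ is harmonic for large $|z|$. By \eqref{gauge} and \eqref{laurent}, $\Lambda v=\re F$ with $F=z^\kappa(1+O(z^{-2}))$. Hence Lemma~\ref{represent} applies in every large disk.

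Near the boundary of such a disk, $\zeta^\kappa$ and $F$ are twisted holomorphic functions with the same real part, for lifts in matching sheets. So they coincide, and $\zeta=z(Fz^{-\kappa})^{1/\kappa}$ there. The right-hand side is holomorphic near infinity and equals $z+O(1/z)$. It is thus continued by $\zeta$ to an entire function, which must be $z$. Hence $v=Y$.

(c) The function $\Lambda\Phi$ is harmonic, and $e^{-a\theta}\Lambda\Phi$ is bounded by \eqref{gauge}. If $G=\C$, all the coefficients in \eqref{laurent} vanish. If $G=B_1$, those with $3/2+j<0$ vanish. The remaining terms of $e^{-a\theta}\Lambda\Phi$ have distinct positive frequencies $3/2+j$ in $\theta$, so the boundary condition forces them to vanish too.
\end{proof}

\subsection{Stability}
The next estimate replaces Lemma~\ref{distance} at a spiral point.

\begin{proposition}\label{stability}
Let $p$ be a spiral point of $U$, and let $B$ be a sufficiently small disk centered at $p$. There are $\eta,C>0$ with the following property. If $v\in\Sc(B,f(v))\cap C(\bar B)^k$ and $\delta=\max_{\partial B}|v-U|\le\eta$, then
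\[
|v-U|\le C\delta\big(|x-p|+\delta^{2/3}\big)^{\nu-3/2}\quad\text{in }B .
\]
\end{proposition}
\begin{proof}
Normalize $p=0$ and $\omega=1$, and put $w_t(z)=t(|z|+t^{2/3})^{\nu-3/2}$. This function increases with $t$, and $w_t^{[r]}=w_{tr^{-3/2}}$.

Let $v$ solve the problem rescaled by $r$ in $B_1$, and put $\delta=\max_{\partial B_1}|v-U^{[r]}|$. Let $t$ be the least number with $|v-U^{[r]}|\le w_t$ in $\bar B_1$. It suffices to show that $t\le C\delta$ whenever $r$ and $\delta$ are small.

If not, there are solutions $v^m$ with $r_m\to0$, $\delta_m\to0$ and $t_m>m\delta_m$. Put $V^m=U^{[r_m]}$, so that $V^m\to Y$. The $v^m$ are bounded by the maximum principle. By Lemmas~\ref{compact} and \ref{rigid}(a), $v^m\to Y$ uniformly, so $t_m\to0$. Choose $z_m$ with $|v^m-V^m|(z_m)=w_{t_m}(z_m)$.

Suppose that $|z_m|=O(t_m^{2/3})$. Rescale by $t_m^{2/3}$ and apply Lemma~\ref{compact}. The limit $v\in\Sc(\C,0)$ satisfies $|v-Y|\le w_1$, with equality at some point. This contradicts Lemma~\ref{rigid}(b).

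We may therefore assume that $t_m|z_m|^{-3/2}\to0$. If $z_m\to0$, rescale by $|z_m|$ and put $G=\C$. This replaces $t_m$ by $t_m|z_m|^{-3/2}$. If $z_m$ stays away from $0$, do not rescale, and put $G=B_1$. In both cases, keeping the same notation, $t_m\to0$ and $z_m$ stays in a compact subset of $\C\setminus\{0\}$. The vector $\Phi^m=(v^m-V^m)/t_m$ satisfies $|\Phi^m(z_m)|\ge c_0>0$.

By Lemma~\ref{clean}, each point of $\bar G\setminus\{0\}$ has a neighborhood in which $V^m$ has at most two nonzero components. So Lemmas~\ref{distance} and \ref{linearize} apply there. The limit $\Phi$ satisfies \eqref{jacobi} with $q=0$, and $|\Phi|\le|z|^{\nu-3/2}$. If $G=B_1$, then \eqref{kato} and (F4) give $|\Phi^m|\le C\delta_m/t_m+C(1-|z|)$ near $\partial B_1$. Thus $\Phi=0$ by Lemma~\ref{rigid}(c). Now \eqref{kato}, (F1) and the boundary estimate give $\Phi^m(z_m)\to0$, a contradiction.
\end{proof}

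\section{Existence near a nondegenerate profile}\label{sec-exist}

Let $U$ be as in Theorem~\ref{thm-exist}. The unbalanced junctions form a closed set, since $I(y)\subset I(x)$ for $y$ near $x$. They are spiral points, hence isolated, so there are finitely many. Surround them by disjoint disks compactly contained in $\Omega$, as in Proposition~\ref{stability}, and let $D$ be the union of these disks. The set $D$ may be empty. Lemma~\ref{distance} applies, with $V=U$, in a ball around each point of $\bar\Omega\setminus D$. In this section all elements of $\Sc(\Omega,\cdot)$ are continuous on $\bar\Omega$ and have boundary values $\varphi$.

\subsection{A damped problem}

\begin{proposition}\label{damped}
There are nonnegative functions $\chi_i\in C_c(\Omega_i\setminus\bar D)$ and a constant $C$ with the following property. If $g\in L^\infty(\Omega)^k$ vanishes in $D$ and
\begin{equation}\label{damped-eq}
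v\in\Sc\big(\Omega,f(v)-\chi(v-U)+g\big),
\end{equation}
then $\|v-U\|\le C\|g\|$.
\end{proposition}
\begin{proof}
Choose $\chi^m$ so that, on each compact subset of $\Omega_i\setminus\bar D$, we have $\chi^m_i=m$ for large $m$. If the statement fails, there are solutions $v^m$ of \eqref{damped-eq}, with data $\chi^m$ and $g^m$, such that $\delta_m=\|v^m-U\|>m\|g^m\|$. Where $v^m_i>\|U\|$ we have $-\Delta v^m_i\le C+\|g^m\|$. Hence $\|v^m\|\le C(1+\|g^m\|)$, and $\delta_m$ is bounded.

Let $Q\subset\Omega_i\setminus\bar D$ be compact. Testing \eqref{kato} with cutoffs gives
\[
m\int_Q|v^m_i-U_i|\le C_Q\delta_m .
\]
In particular, the measure of $Q\cap\{v^m_i=0\}$ tends to zero. In $Q$, the other components of $v^m$ vanish outside this set and are at most $\delta_m$. So $|v^m-U|/\delta_m\to0$ in measure in $\Omega\setminus D$.

In a ball around a point of $\bar\Omega\setminus D$, let $y_m=d/\delta_m$, where $d$ is the distance of Lemma~\ref{distance} for $v^m$, extended by zero outside $\Omega$. These functions are bounded, and $-\Delta y_m\le C$. Their limit in (F2) vanishes almost everywhere outside $D$. The complement of $D$ has positive density at each of its points, so the limit vanishes everywhere outside $D$. Hartogs' lemma gives
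\[
\max_{\bar\Omega\setminus D}|v^m-U|=o(\delta_m).
\]
Since $\chi^m=g^m=0$ in $D$, Proposition~\ref{stability} gives the same bound in $D$. This contradicts the definition of $\delta_m$.
\end{proof}

\subsection{Two coupled copies}
Fix $\chi$ as in Proposition~\ref{damped}. For two vectors $u,u'$ put $Z=\chi(u+u'-2U)$. For $0\le\tau\le\frac12$ consider
\begin{equation}\label{pair}
u\in\Sc\big(\Omega,f(u)-\tau Z\big),\qquad u'\in\Sc\big(\Omega,f(u')-(1-\tau)Z\big).
\end{equation}
At $\tau=0$ the first problem is the original one. At $\tau=\frac12$ the system is symmetric in $u$ and $u'$, and on the diagonal it is the damped problem.

\begin{proposition}\label{isolated}
There is $\delta_1>0$ such that, for every $\tau\in[0,\frac12]$, the only solution of \eqref{pair} with $\|u-U\|\le\delta_1$ and $\|u'-U\|\le\delta_1$ is $(U,U)$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of solutions with $\tau_m\to\tau$ and
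\[
0<\delta_m=\max\{\|u-U\|,\|u'-U\|\}\to0 .
\]
Apply Lemma~\ref{linearize} with $V^m=U$. The quotients $(u-U)/\delta_m$ and $(u'-U)/\delta_m$ converge to some $\Phi$ and $\Phi'$, uniformly on $\supp\chi$. The corresponding limits $F$ are
\[
q\Phi-\tau\chi(\Phi+\Phi')\qquad\text{and}\qquad q\Phi'-(1-\tau)\chi(\Phi+\Phi').
\]
Hence $\Theta=(1-\tau)\Phi-\tau\Phi'$ satisfies \eqref{jacobi}.

Apply Lemma~\ref{distance} without damping, regarding the coupling as a term $g=O(\delta_m)$. With (F4), it gives $|\Phi|+|\Phi'|\le C\dist(x,\partial\Omega)$. Proposition~\ref{stability} gives the required growth at the unbalanced spiral points. At a balanced one $\nu=3/2$, and boundedness suffices. Thus $\Theta$ is a Jacobi field, and $\Theta=0$. It follows that
\[
g:=\chi\big[(1-\tau_m)(u-U)-\tau_m(u'-U)\big]=o(\delta_m)
\]
uniformly. On the other hand,
\[
-\tau_mZ=-\chi(u-U)+g,\qquad-(1-\tau_m)Z=-\chi(u'-U)-g .
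\]
Proposition~\ref{damped}, applied to $u$ and to $u'$, gives $\delta_m\le C\|g\|=o(\delta_m)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-exist}}
Let $X=C(\bar\Omega)^k$ and $K=L+2\|\chi\|$. For $u,h\in X$, let $R(u,h)$ be the solution $v$ of
\[
\Big(-\Delta+K+\beta\rho\sum_{j\ne i}\alpha_{ij}u_j^+\Big)v_i=Ku_i^++f_i(x,u_i^+)+h_i,\qquad v_i=\varphi_i\text{ on }\partial\Omega .
\]
The map $R$ is completely continuous. Define
\[
T_\tau(u,u')=\big(R(u,-\tau Z),\,R(u',-(1-\tau)Z)\big),\qquad T'(u)=R(u,-\chi(u-U)).
\]
Then $T_{1/2}$ commutes with the exchange of $u$ and $u'$, and $T_{1/2}(u,u)=(T'(u),T'(u))$.

We may assume that $\delta\le\min\{\delta_1,1\}$, and that for each $i$ we have $\delta<\max U_i$ and $2\delta\le U_i$ on $\supp\chi_i$. Let $\B=\{u\in X:\|u-U\|<\delta\}$. On $\bar\B\times\bar\B$ we have $|Z_i|\le2\chi_i\min\{u_i,u_i'\}$, so the right-hand sides defining $T_\tau$ are nonnegative. Fixed points of $T_\tau$ in this set are therefore nonnegative. They solve two copies of \eqref{sys}, with the reactions in \eqref{pair}.

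The right-hand side defining $T'$ is nonnegative on all of $X$. If $u=tT'(u)$ with $0\le t\le1$, then $u\ge0$ and $-\Delta u_i\le C$. So $\|u\|\le C$, independently of $t$ and $\beta$. Thus $I-T'$ has Leray--Schauder degree one on large balls.

We claim that the following statements hold if $\beta$ is large and the matrix is close to $(\alpha_{ij})$.
\begin{enumerate}
\item[(i)] Every fixed point of $T'$ lies in $\B$.
\item[(ii)] No $T_\tau$, $0\le\tau\le\frac12$, has a fixed point on $\partial(\B\times\B)$.
\end{enumerate}
If one of them failed along a sequence, Lemma~\ref{compact} would give a uniform limit. In the first case the limit contradicts Proposition~\ref{damped} with $g=0$. In the second it contradicts Proposition~\ref{isolated}.

By (i), $\deg(I-T',\B,0)=1$. By (ii) and Lemma~\ref{parity},
\[
\deg(I-T_0,\B\times\B,0)=\deg(I-T_{1/2},\B\times\B,0)\equiv1\pmod 2 .
\]
So $T_0$ has a fixed point $(u,u')\in\B\times\B$, and $u$ is a nonnegative solution of \eqref{sys}. No component of $u$ vanishes identically, by the choice of $\delta$. The strong maximum principle gives positivity. \qed

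\section{Profiles without junctions}\label{sec-unique}

Let $U$ be as in Theorem~\ref{thm-unique}. Every point of $\bar\Omega$ is the center of a ball in which $U_l=0$ for all $l$ other than two species $i,j$. We call such a ball a \emph{chart}. Below we shrink charts finitely many times without comment.

In a chart, \eqref{two} shows that $W=\alpha_{ji}U_i-\alpha_{ij}U_j$ solves $-\Delta W=bW$ with $b$ bounded, and $W=0$ on $\partial\Omega$. In particular $U$ is Lipschitz. Moreover, for some $\gamma\in(0,1]$,
\begin{equation}\label{sublevel}
|\{x\in\Omega:|U(x)|\le t\}|\le Ct^\gamma .
\end{equation}
Indeed, by \cite{GL}, the modulus of a nontrivial solution of a uniformly elliptic equation $\operatorname{div}(A\nabla y)=0$ with Lipschitz coefficients is locally a Muckenhoupt weight. So a negative power of it is locally integrable. We reduce $W$ to this case by odd reflection in normal coordinates at $\partial\Omega$, followed by division by a positive local solution.

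\subsection{The rate of convergence}

\begin{proposition}\label{rate}
There are $\delta_0,C_1,C_2>0$ such that, for large $\beta$, every nonnegative solution with $\|u-U\|\le\delta_0$ satisfies $C_1\eps\le\|u-U\|\le C_2\eps$.
\end{proposition}
\begin{proof}
Suppose that the upper bound fails. Then there is a sequence of solutions with $\beta\to\infty$, $\delta=\|u-U\|\to0$ and $\delta/\eps\to\infty$.

(a) Let $l\ne i$ and let $Q\subset\Omega_i$ be compact. Since $u_l\le\delta$ in $\Omega_i$, testing its equation gives $\beta\int_Qu_l\le C_Q\delta$. So $u_l/\delta\to0$ in measure outside $\Omega_l$. By (F1) and (F3), in a chart we have $u_l=o(\delta)$ uniformly for $l\ne i,j$.

(b) In a chart put
\[
\Psi=\frac{\alpha_{ji}u_i-\alpha_{ij}u_j-W}{\delta},\qquad F=\frac{\alpha_{ji}(f_i(x,u_i)-f_i(x,U_i))-\alpha_{ij}(f_j(x,u_j)-f_j(x,U_j))}{\delta}.
\]
Both are bounded. Let $H$ solve $-\Delta H=F$ in the part of the chart inside $\Omega$, with $H=\Psi$ on its boundary. The inequalities for $\hat u_i$ and $\hat u_j$, together with (a), give $\Psi=H+o(1)$ uniformly. The functions $H$ vanish on $\partial\Omega$ and are precompact in $C^1$ on a smaller chart. With (a), this shows that $(u-U)/\delta$ converges in measure to a Jacobi field. That field is zero, so $\Psi\to0$ uniformly.

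(c) Let $x_0\in\Omega$ be a point of a smaller chart, with $W(x_0)\ge0$, say. Fix $\eta>0$ and put $r=\eta\delta$. Since $W$ is Lipschitz, (b) gives $\alpha_{ji}u_i\ge\alpha_{ij}u_j-C\eta\delta$ in $B_r(x_0)\cap\Omega$. Hence
\[
\Delta u_j\ge c_0\beta u_j(u_j-C\eta\delta)\quad\text{in }B_r(x_0)\cap\Omega .
\]
Comparison with the Keller--Osserman barrier $C\eta\delta+C'r^2\beta^{-1}(r^2-|x-x_0|^2)^{-2}$ gives
\[
u_j(x_0)\le C\eta\delta+C'\eta^{-2}(\eps/\delta)^3\delta .
\]
As $\eta$ is arbitrary, $u_j(x_0)=o(\delta)$, uniformly in $x_0$. Since $U_j(x_0)=0$, (a) and (b) give $|u-U|(x_0)=o(\delta)$. This contradicts the definition of $\delta$.

(d) For the lower bound, take a ball $B\subset\Omega_1$ touching $\partial\Omega_1$ at a point $x_0\in\Omega$. Then $U(x_0)=0$, and $U_1\ge c_0\dist(x,\partial B)$ in $B$ by Hopf's lemma. Suppose that $\|u-U\|=o(\eps)$ along a sequence. The functions $\eps^{-1}u(x_0+\eps y)$ and their Laplacians are then locally bounded, so they converge in $C^1_\loc$. The first component of the limit is nonnegative and vanishes at $0$, so its gradient vanishes there. But it is at least $c_0(y\cdot e)^+$, where $e$ is the inner normal of $B$ at $x_0$. This is a contradiction.
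\end{proof}

\subsection{Proof of Theorem \ref{thm-unique}}
By Theorem~\ref{thm-exist} and Proposition~\ref{rate}, it remains to prove uniqueness and invertibility. Let $u,v$ be nonnegative solutions within $\delta_0$ of $U$, possibly equal. Put $\bar u=(u+v)/2$ and $q_i=\int_0^1\partial_sf_i(x,tu_i+(1-t)v_i)\,dt$, and consider
\begin{equation}\label{linear}
-\Delta w_i=q_iw_i-\beta\rho\sum_{j\ne i}\alpha_{ij}(\bar u_jw_i+\bar u_iw_j),\qquad w=0\text{ on }\partial\Omega .
\end{equation}
The difference $u-v$ solves \eqref{linear}, and for $u=v$ this is the linearized system. By the Fredholm alternative, it suffices to show that \eqref{linear} has only the zero solution for large $\beta$. Suppose that there are solutions with $\|w\|=1$ along a sequence $\beta\to\infty$.

(a) Let $y\ge0$ be bounded and vanish on $\partial\Omega$. Suppose that in a ball, for a constant $t\ge0$,
\begin{equation}\label{absorb}
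-\Delta y+c_0\beta(|U|-C\eps)^+y\le Cy+t .
\end{equation}
Take smaller balls $B\Subset B'\Subset B''$. Testing with a cutoff bounds the integral of $y$ over $B'\cap\{|U|\ge2C\eps\}$ by $C'(\beta\eps)^{-1}(\sup_{B''}y+t)$. By \eqref{sublevel}, the rest of $B'\cap\Omega$ has measure $O(\eps^\gamma)$. So (F1) gives
\[
\sup_By\le C'\eps^\gamma\sup_{B''}y+C't .
\]
Finitely many iterations yield $y\le C'(\beta^{-3}+t)$ on compact subsets of the ball.

(b) Take a ball in which $U_l=0$. By Proposition~\ref{rate}, $u_l$ and $v_l$ satisfy \eqref{absorb} with $t=0$, so $\bar u_l=O(\beta^{-3})$. By Kato's inequality, $|w_l|$ then satisfies \eqref{absorb} with $t=O(\beta^{-2})$, so $w_l=O(\beta^{-2})$. In particular, $w_l\to0$ almost everywhere outside $\Omega_l$.

(c) In a chart, the terms involving $l\ne i,j$ in the equations for $w_i$ and $w_j$ are $O(1/\beta)$. Hence
\[
-\Delta(\alpha_{ji}w_i-\alpha_{ij}w_j)=\alpha_{ji}q_iw_i-\alpha_{ij}q_jw_j+o(1).
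\]
This combination is precompact in $C^1$ up to $\partial\Omega$. With (b), it follows that $w$ converges almost everywhere to a Jacobi field, which is zero.

Finally, put $d=\alpha_{ji}|w_i|+\alpha_{ij}|w_j|$. Since $(\sgn w_i+\sgn w_j)(\bar u_jw_i+\bar u_iw_j)\ge0$, Kato's inequality gives $-\Delta d\le Ld+o(1)$. By (F1), $d\to0$ uniformly. Together with (b), this contradicts $\|w\|=1$. \qed

\section{The interval and the radial problem}\label{sec-count}

Call $V$ a \emph{chain} if the domain is divided into $m$ consecutive intervals, or into a ball and $m-1$ shells, with the following properties. Exactly one component of $V$ is positive on each piece, and adjacent pieces carry different species. At an interface between species $i$ and $j$, the function $\alpha_{ji}V_i-\alpha_{ij}V_j$ is $C^1$.

We use the following result of \cite[Propositions 2.1, 3.1, 4.1 and Lemma 2.2]{LT}. \emph{Prescribe the labels of $m$ pieces, with all $k$ species occurring and adjacent labels different. A chain with these labels, which solves the logistic equation on each piece and vanishes on $\partial\Omega$, exists if and only if $\mu>\lambda_m$. It is unique and has no nonzero Jacobi field (no radial one, in the ball).} There are $N$ such chains in total.

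\begin{proof}[Proof of Theorem \ref{thm-count}]
Positive solutions of \eqref{logistic} satisfy $u_i\le1$. Remove the drift as in the introduction. By Theorem~\ref{thm-unique} and Remark~\ref{rem-radial}, for large $\beta$ there is exactly one positive solution near each of the $N$ chains. It remains to locate the other solutions.

Take a sequence of positive solutions with $\beta\to\infty$, $M=\|u\|\to M_\infty$ and $\beta M\to\infty$. The vector $v=u/M$ solves a system of the form \eqref{sys} with competition parameter $\beta M$. By Lemma~\ref{compact}, it converges uniformly to some $V\in\Sc(\Omega,h)$, with $\|V\|=1$ and $|h_i|\le CV_i$. Here $h=f(M_\infty V)/M_\infty$ if $M_\infty>0$, and $h=(\mu-|c|^2/4)V$ if $M_\infty=0$.

We first show that $V$ is a chain; compare \cite{DWZ} for the interval. On each component of $\{V_i>0\}$, the function $V_i$ solves a Dirichlet problem with bounded potential. By Poincar\'e's inequality the width of the component is bounded below, so there are finitely many components. None is a punctured ball, by the strong maximum principle. Near an endpoint of a component that lies in $\Omega$, at most two species are present, say $i$ and $j\ne i$. By \eqref{two} and Hopf's lemma, $\alpha_{ji}V_i-\alpha_{ij}V_j$ is $C^1$ there and has nonzero derivative. So it changes sign, and species $j$ occupies the other side. Thus $V$ is a chain.

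Next, every species occurs. If $V_l\equiv0$, then $y=u_l/\max u_l$ satisfies
\[
-\Delta y+c_0\beta M\,y\sum_{j\ne l}v_j\le Cy,
\]
and $\sum_{j\ne l}v_j\to|V|$, which is positive almost everywhere. Testing with cutoffs shows that $y\to0$ in measure. By (F1) and (F3), $y\to0$ uniformly, which is absurd.

If $M_\infty>0$, then $M_\infty V$ is one of the $N$ chains. This proves the first assertion, for every $\delta$ smaller than the norms of these chains.

If $M_\infty=0$, multiply the pieces of $V$ by nonzero constants of alternating sign so that their derivatives match. The result is a Dirichlet eigenfunction, and $\mu$ is one of the $\lambda_m$. So if $\mu$ is not an eigenvalue, $\beta\|u\|$ is bounded along every sequence of solutions that stays away from the $N$ chains. This proves the second assertion.
\end{proof}

\appendix
\section{A parity lemma}

The following is a known variant of Borsuk's theorem. We include its short proof.

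\begin{lemma}\label{parity}
Let $\B$ be a bounded open subset of a Banach space $X$. Let $T:\bar\B\times\bar\B\to X\times X$ be compact, commute with $(u,u')\mapsto(u',u)$, and have no fixed point on $\partial(\B\times\B)$. Write $T(u,u)=(T'(u),T'(u))$. Then
\[
\deg(I-T,\B\times\B,0)\equiv\deg(I-T',\B,0)\pmod2 .
\]
\end{lemma}
\begin{proof}
By finite-dimensional approximation, smoothing and symmetrization, we may assume that $X=\R^d$ and that $T$ is smooth. In the coordinates $y=u+u'$ and $z=u-u'$, write $I-T=(F^+,F^-)$. Then $F^+$ is even in $z$ and $F^-$ is odd in $z$.

Add a small constant to $F^+$ so that the zeros of $F^+(\cdot,0)$ are nondegenerate. Add a small multiple of $z$ to $F^-$ so that $\partial_zF^-$ is invertible at these points. They are then nondegenerate zeros of $(F^+,F^-)$, because its Jacobian is block diagonal on $\{z=0\}$.

Finally add $|z|^2(b,Az)$, with a small vector $b$ and a small matrix $A$. This keeps the symmetry and the Jacobian on $\{z=0\}$. For $z\ne0$ the map $(b,A)\mapsto|z|^2(b,Az)$ is onto. By the parametric Sard theorem, for almost every $(b,A)$ all zeros with $z\ne0$ are nondegenerate. These zeros come in pairs $(y,\pm z)$. So both degrees have the parity of the number of zeros of $F^+(\cdot,0)$.
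\end{proof}

\end{document}
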